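\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\def\bbx{\mathbf{x}}\def\bby{\mathbf{y}}\def\bbq{\mathbf{q}}\def\bbd{\mathbf{d}}
\def\bbe{\mathbf{e}}\def\bbs{\mathbf{s}}\def\bbg{\mathbf{g}}\def\bbw{\mathbf{w}}
\def\bbv{\mathbf{v}}\def\bbu{\mathbf{u}}\def\bbr{\mathbf{r}}\def\bbzero{\mathbf{0}}
\def\bbA{\mathbf{A}}\def\bbB{\mathbf{B}}\def\bbD{\mathbf{D}}\def\bbE{\mathbf{E}}
\def\bbG{\mathbf{G}}\def\bbH{\mathbf{H}}\def\bbI{\mathbf{I}}\def\bbL{\mathbf{L}}
\def\bbN{\mathbf{N}}\def\bbP{\mathbf{P}}\def\bbQ{\mathbf{Q}}\def\bbR{\mathbf{R}}
\def\bbW{\mathbf{W}}\def\bbX{\mathbf{X}}\def\bbY{\mathbf{Y}}
\def\bbPi{\boldsymbol{\Pi}}\def\bbDelta{\boldsymbol{\Delta}}
\def\tbH{\tilde{\mathbf{H}}}\def\tbx{\tilde{\mathbf{x}}}
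\def\cE{\mathcal{E}}\def\cC{\mathcal{C}}\def\cB{\mathcal{B}}\def\cD{\mathcal{D}}
\def\reals{\mathbb{R}}\def\eps{\epsilon}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\diag}{diag}

\title{Sharp Convergence Rates of the Exact Second-Order Method for Decentralized Consensus Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exact second-order method ESOM-$K$ of Mokhtari, Shi, Ling, and Ribeiro minimizes a sum of strongly convex functions over a network using $K+1$ exchanges of vectors per iteration. We determine its worst-case rate up to absolute constants. Let $\kappa$ and $\chi$ be the condition numbers of the functions and of the network, and let $\chi_K=\max\{1,\chi/(K+1)\}$. With the best constant parameters, the number of iterations per digit of accuracy is of order $\max\{\sqrt{\kappa\chi_K},\min\{\kappa^2,\kappa\sqrt{\chi_K}\}\}$. The upper bound holds on every network, from every starting point, and without Lipschitz continuous Hessians. On cycle networks, any parameters that are faster produce a periodic orbit on some smooth problem. Near the solution the sharp order is $1+\sqrt{\kappa\chi/(K+1)}$. Hence ESOM-$0$ attains the optimal communication complexity $\sqrt{\kappa\chi}$ locally, but in general not globally. We show that an acceptance test, which each node runs by itself, closes this gap. The same analysis lowers the complexity of EXTRA from $\kappa+\chi$ to $\kappa+\sqrt{\kappa\chi}$.
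\end{abstract}

\section{Introduction}

In consensus optimization, each of the $n\ge2$ nodes of a connected network holds a function $f_i:\reals^p\to\reals$. By passing messages along edges, the nodes seek
\begin{equation}\label{problem}
\tbx^*:=\argmin_{\tbx\in\reals^p}\ \sum_{i=1}^n f_i(\tbx).
\end{equation}
When the $f_i$ are smooth and strongly convex, the difficulty of \eqref{problem} is governed by their condition number $\kappa$ and by the condition number $\chi$ of the network Laplacian. We say that a method has \emph{complexity} $N$ if its error is bounded by a multiple of $(1-c/N)^t$ for an absolute constant $c>0$. Thus $N$ is the factor that multiplies the logarithm of the inverse accuracy in the iteration count.

The benchmark for \eqref{problem} is $\sqrt{\kappa\chi}$ rounds of communication. This is a lower bound for black-box methods that use primal or dual gradients \cite{scaman}, and local Hessian solves do not remove the factor $\sqrt\kappa$ \cite{arjevani}. The benchmark is attained by methods built on Nesterov acceleration \cite{scaman,kovalev}. The guarantees that we know for methods without acceleration are weaker. EXTRA \cite{extra} has complexity $\kappa+\chi$ \cite{lilin}. For the decentralized alternating direction method of multipliers (DADMM) \cite{dadmm}, the bound in \cite{makhdoumi} is $\sqrt\kappa$ times a factor linear in the inverse spectral gap. A square-root dependence on the gap is known for a particular quadratic problem \cite{franca}. Exact worst-case rates for two gradient tracking methods were obtained recently in \cite{tian}.

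Second-order methods fall into two classes. Those in the first class exchange Hessian information \cite{liu,agafonov}, which is a different communication model that we do not consider. Those in the second class keep Hessians local. They include the exact second-order method (ESOM) \cite{esom}, DQM \cite{dqm}, and Newton tracking \cite{nt}. These methods converge linearly, but their proven rates are no better than those of first-order methods; see \cite[Table I]{liu}. The main theorem of \cite{esom} assumes Lipschitz continuous Hessians and a condition on the parameters that involves the iterates. For ESOM-$0$ it yields at best the complexity $\kappa^2+\kappa\chi$.

This paper finds the exact order of the complexity of ESOM-$K$ for every $K$. It is
\begin{equation}\label{NK}
N_K:=\max\Big\{\sqrt{\kappa\chi_K},\ \min\big\{\kappa^2,\kappa\sqrt{\chi_K}\big\}\Big\},
\qquad \chi_K:=\max\Big\{1,\frac{\chi}{K+1}\Big\}.
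\end{equation}
In particular, the natural hope that ESOM-$0$ meets the benchmark $\sqrt{\kappa\chi}$ globally is correct when $\chi\ge\kappa^3$, and fails when $\kappa$ is large and $\chi\ll\kappa^3$. We show that it meets the benchmark locally for all $\kappa$ and $\chi$, and globally once a local safeguard is added.

We first recall ESOM and bound the effect of truncating the Hessian inverse (Section \ref{sec:esom}). We then prove a rate for a perturbed proximal method of multipliers (Theorem \ref{thm:pmm}), which gives the global rate of ESOM (Theorem \ref{thm:global}). The local rate comes next (Theorem \ref{thm:local}), followed by lower bounds that match both rates (Theorem \ref{thm:lower}). The safeguarded method is the subject of Section \ref{sec:safe} (Theorem \ref{thm:safe}). We end with consequences for EXTRA and Newton tracking and a comparison with earlier bounds (Section \ref{sec:comparison}), and with concluding remarks (Section \ref{sec:conclusions}).

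\medskip\noindent\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm. For $\bbA\succeq\bbzero$ we let $\|\bbx\|_\bbA^2:=\bbx^T\bbA\bbx$. Scalar functions act on symmetric matrices through their eigenvalues.

\section{The Exact Second-Order Method}\label{sec:esom}

Stack the local variables as $\bbx=[\bbx_1;\dots;\bbx_n]$ and let $f(\bbx):=\sum_if_i(\bbx_i)$. The following assumption is in force throughout.

\begin{assumption}\label{ass}
Each $f_i$ is twice differentiable and $m\bbI\preceq\nabla^2f_i\preceq M\bbI$ everywhere, where $0<m\le M$.
\end{assumption}

The weight matrix $\bbW=(w_{ij})$ is symmetric, nonnegative, and supported on the edges and the diagonal. The null space of $\bbI-\bbW$ is spanned by the all-one vector. Let $\bbL:=(\bbI-\bbW)\otimes\bbI_p$ and let $\bbDelta$ be the diagonal part of $\bbL$. Denote by $\lambda$ and $\Lambda$ the smallest positive and the largest eigenvalue of $\bbL$, and set
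\[
\kappa:=M/m,\qquad \chi:=\Lambda/\lambda .
\]
The optimal pair is $\bbx^*:=[\tbx^*;\dots;\tbx^*]$ and $\bbq^*:=-\nabla f(\bbx^*)$. It satisfies $\bbL\bbx^*=\bbzero$ and $\bbq^*\in\range(\bbL)$.

Fix $\alpha>0$, $\eps\ge0$, and an integer $K\ge0$. For a symmetric matrix $\bbG\succeq m\bbI$ define
\[
\bbH(\bbG):=\bbG+\eps\bbI+\alpha\bbL,\qquad
\bbD(\bbG):=\bbG+\eps\bbI+2\alpha\bbDelta,\qquad
\bbB:=\alpha(2\bbDelta-\bbL),
\]
so that $\bbH=\bbD-\bbB$. The matrix $\bbB$ is diagonally dominant and $\bbDelta\preceq\Lambda\bbI$, whence $\bbzero\preceq\bbB\preceq2\alpha\Lambda\bbI$. With $S(y):=1+y+\dots+y^K$, the truncated inverse of $\bbH(\bbG)$ is
\[
\tbH(\bbG)^{-1}:=\bbD^{-1/2}\,S\big(\bbD^{-1/2}\bbB\bbD^{-1/2}\big)\,\bbD^{-1/2}.
\]
ESOM-$K$ \cite{esom} is the recursion
\begin{align}
\bbx_{t+1}&=\bbx_t-\tbH\big(\nabla^2f(\bbx_t)\big)^{-1}\bbg_t,\qquad
\bbg_t:=\nabla f(\bbx_t)+\bbq_t+\alpha\bbL\bbx_t,\label{primal}\\
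\bbq_{t+1}&=\bbq_t+\alpha\bbL\bbx_{t+1}.\label{dual}
\end{align}
One iteration costs $K+1$ rounds of communication. We allow any $\bbx_0$ and any $\bbq_0\in\range(\bbL)$, for instance $\bbq_0=\bbzero$. For $K=0$ and $\eps=0$ the recursion is DQM \cite{dqm} with edge weights.

The analysis in \cite{esom} treats the truncation $\bbR(\bbG):=\tbH(\bbG)-\bbH(\bbG)$ as an error. The next lemma allows us to treat it as part of the proximal term.

\begin{lemma}\label{lem:R}
For symmetric $\bbG,\bbG'\succeq m\bbI$,
\[
\bbzero\preceq\bbR(\bbG)\preceq\frac{\bbB}{K+1},\qquad
\|\bbR(\bbG)-\bbR(\bbG')\|\le\frac{8\alpha\Lambda}{(K+1)(m+\eps)}\,\|\bbG-\bbG'\|.
\]
\end{lemma}
\begin{IEEEproof}See Appendix \ref{app:R}.\end{IEEEproof}

Write $\bbd_t:=\bbx_{t+1}-\bbx_t$ and $\bbs_t:=\nabla f(\bbx_{t+1})-\nabla f(\bbx_t)$. In view of \eqref{dual}, the update \eqref{primal} is equivalent to
\begin{equation}\label{implicit}
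\big[\nabla^2f(\bbx_t)+\eps\bbI+\bbR(\nabla^2f(\bbx_t))\big]\bbd_t+\nabla f(\bbx_t)+\bbq_{t+1}=\bbzero .
\end{equation}

\section{Convergence Analysis}\label{sec:convergence}

\subsection{Perturbed proximal method of multipliers}

All the methods in this paper combine \eqref{dual} with a relation of the form
\begin{equation}\label{perturbed}
\bbP\bbd_t+\nabla f(\bbx_{t+1})+\bbq_{t+1}+\bbe_t=\bbzero,
\end{equation}
where $\bbP$ is a fixed symmetric matrix and $\bbe_t$ is an error. The choice $\bbP=\eps\bbI$, $\bbe_t=\bbzero$ is the proximal method of multipliers (PMM).

\begin{thm}\label{thm:pmm}
Let \eqref{dual} and \eqref{perturbed} hold with $\bbq_0\in\range(\bbL)$ and $\tau\bbI\preceq\bbP\preceq2\tau\bbI$ for some $\tau>0$. Suppose that for all $t$
\begin{equation}\label{errorcond}
\|\bbe_t\|^2\le\frac{2\tau}{5}\langle\bbs_t,\bbd_t\rangle+\frac{\theta\tau^2}{40}\|\bbd_t\|^2,
\qquad
\theta:=\min\Big\{1,\frac{m+\alpha\lambda}{2\tau},\frac{\alpha\lambda}{2M}\Big\}.
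\end{equation}
Then $\bbq_t\to\bbq^*$ and
\begin{equation}\label{rate}
\|\bbx_t-\bbx^*\|^2\le\frac{2}{m\delta}\Big(\frac{\|\nabla f(\bbx_0)+\bbq_0\|^2}{\tau}+\alpha\|\bbx_0\|_\bbL^2\Big)(1+\delta)^{-t},
\end{equation}
where $\delta=\frac1{80}\min\{2,\,m/\tau,\,\alpha\lambda/M\}$. Condition \eqref{errorcond} holds in particular if
\begin{equation}\label{sufficient}
\|\bbe_t\|\le3M\|\bbd_t\|,\qquad \tau\ge20M,\qquad \tau(32m+\alpha\lambda)\ge720M^2 .
\end{equation}
\end{thm}
\begin{IEEEproof}See Appendix \ref{app:pmm}.\end{IEEEproof}

The constant in \cite[Theorem 1]{esom} is a minimum of three terms, of orders $m/\eps$, $\alpha\lambda/M$, and $\alpha\lambda/\eps$. The third has no counterpart in Theorem \ref{thm:pmm}. A decentralized implementation makes $\tau$ proportional to $\alpha$, and the two remaining terms then balance at a square root of $\chi$. A second difference is that in \eqref{sufficient} the network term $\alpha\lambda$ helps $m$ to absorb the error.

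The proof uses a Lyapunov function that adds the optimality residual, a cross term, and the Lagrangian. Cross terms of this kind are the basic device of hypocoercivity \cite{villani} and were used for primal-dual dynamics in \cite{quli}. Potentials that combine a Lagrangian with successive differences appear in the nonconvex analysis of \cite{hong}.

\subsection{Global convergence of ESOM}

\begin{thm}\label{thm:global}
Let $K\ge0$ and suppose that
\begin{equation}\label{params}
\eps\ge\frac{2\alpha\Lambda}{K+1},\qquad \eps\ge20M,\qquad \eps(32m+\alpha\lambda)\ge720M^2 .
\end{equation}
Then ESOM-$K$ satisfies \eqref{rate} with $\tau=\eps$ and $\delta=\frac1{80}\min\{m/\eps,\alpha\lambda/M\}$. The choice $\eps=40mN_K$, $\alpha=(K+1)\eps/(2\Lambda)$ satisfies \eqref{params} and gives
\[
\delta=\frac{1}{3200\,N_K}.
\]
\end{thm}
\begin{IEEEproof}See Appendix \ref{app:global}.\end{IEEEproof}

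The conditions \eqref{params} do not involve the iterates, and the Hessians need not be continuous. The complexity has three regimes:
\[
N_K=\begin{cases}
\kappa\sqrt{\chi_K},&\chi_K\le\kappa^2,\\
\kappa^2,&\kappa^2\le\chi_K\le\kappa^3,\\
\sqrt{\kappa\chi_K},&\chi_K\ge\kappa^3.
\end{cases}
\]

\subsection{Local convergence of ESOM}

Close to the solution no restriction on the parameters is needed. We study the linearized recursion, as was done for DADMM in \cite{iutzeler}.

\begin{thm}\label{thm:local}
Suppose that $\nabla^2f$ is continuous at $\bbx^*$. Let $K\ge0$, $\alpha>0$, and $\eps\ge0$ be arbitrary. If $(\bbx_0,\bbq_0)$ is close enough to $(\bbx^*,\bbq^*)$, then
\[
\limsup_{t\to\infty}\|\bbx_t-\bbx^*\|^{1/t}\le\frac1{1+\delta_{\rm loc}},\qquad
\delta_{\rm loc}:=\min\Big\{\frac{m}{2\eps+4\alpha\Lambda/(K+1)},\frac{\alpha\lambda}{M}\Big\}.
\]
If the $f_i$ are quadratic, this holds from every starting point. For $\eps=0$ and $\alpha=\frac12\sqrt{(K+1)mM/(\lambda\Lambda)}$ we have
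\[
\delta_{\rm loc}=\frac12\sqrt{\frac{K+1}{\kappa\chi}}.
\]
\end{thm}
\begin{IEEEproof}See Appendix \ref{app:local}.\end{IEEEproof}

\subsection{Lower bounds}

Neither rate can be improved. In this subsection the network is a cycle with an even number $n\ge4$ of nodes and weights $w_{ii}=1/2$, $w_{i,i\pm1}=1/4$. Then $\Lambda=1$ and $\chi=1/\sin^2(\pi/n)$, so every $\chi\ge2$ is realized up to a constant factor.

We say that $(K,\alpha,\eps)$ \emph{admits a periodic orbit} if there are $C^\infty$ functions $f_i$ on $\reals^2$, satisfying Assumption \ref{ass} and having Lipschitz continuous Hessians, and a point $\bbx_0$, such that the sequence $\bbx_t$ generated from $(\bbx_0,\bbzero)$ is periodic and not constant. Such problems satisfy all the assumptions on the functions made in \cite{esom}. Rescaling the variable makes the Lipschitz constant of the Hessians as small as we wish.

\begin{proposition}\label{prop:orbit}
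Let $U:=m+\eps+\alpha/(K+1)$. Then $(K,\alpha,\eps)$ admits a periodic orbit in each of the following cases:
\begin{itemize}
\item[(i)] $U<M/2$;
\item[(ii)] $\alpha\ge m$ and $(m+\alpha\lambda)(M+U)\le M^2/1000$.
\end{itemize}
\end{proposition}
\begin{IEEEproof}See Appendix \ref{app:orbit}.\end{IEEEproof}

Case (i) is the familiar oscillation of Newton's method. Case (ii) is a resonance between the changing Hessians and an oscillating mode of the network. Its orbit runs through roots of unity, an idea used for the heavy-ball method in \cite{goujaud}. When $\kappa$ is large and $\alpha\ge m$, the proposition shows that, given the first condition in \eqref{params}, the other two are necessary up to constants.

\begin{thm}\label{thm:lower}
Let $K\ge0$, $\alpha>0$, and $\eps\ge0$ be arbitrary. Let $\varrho$ be the spectral radius of the linear recursion \eqref{primal}--\eqref{dual} on $\reals^{2n}\times\range(\bbL)$ for the functions $f_i(\tbx)=\frac12\tbx^T\diag(m,M)\tbx$. Then:
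\begin{itemize}
\item[(a)] $\varrho\ge1-\sqrt{2(K+1)/(\kappa\chi)}$;
\item[(b)] either $(K,\alpha,\eps)$ admits a periodic orbit, or $\varrho\ge1-12000/N_K$.
\end{itemize}
\end{thm}
\begin{IEEEproof}See Appendix \ref{app:lower}.\end{IEEEproof}

Part (a) matches Theorem \ref{thm:local}. Part (b) matches Theorem \ref{thm:global}: parameters that make ESOM-$K$ converge on all problems cannot have complexity of lower order than $N_K$, even asymptotically. In rounds of communication the global complexity is $(K+1)N_K\ge\sqrt{K+1}\,N_0$, and the local one is at least of order $\sqrt{(K+1)\kappa\chi}$. So $K=0$ is the best choice in both senses, as the experiments in \cite{esom} suggested.

\begin{remark}\label{rem:zero}
The initialization $\bbx_0=\bbq_0=\bbzero$ used in \cite{esom} does not avoid the obstruction. In cases (i) and (ii) there is no sequence $c_t\to0$ such that, from this initialization, $\|\bbx_t-\bbx^*\|\le c_t\|\nabla f(\bbzero)\|$ for all problems with $p\le3$ that satisfy Assumption \ref{ass}. This is proved at the end of Appendix \ref{app:orbit}.
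\end{remark}

\section{Safeguarded ESOM}\label{sec:safe}

The orbits in Proposition \ref{prop:orbit} arise because the Hessian at one point can misrepresent a function along the step. A node can detect this without communicating. Let $\bbg_{i,t}$ be the $i$th block of $\bbg_t$ and define
\[
\varphi_{i,t}(\tbx):=f_i(\tbx)+\langle\bbg_{i,t}-\nabla f_i(\bbx_{i,t}),\tbx\rangle
+\frac{\eps+2\alpha(1-w_{ii})}{2}\|\tbx-\bbx_{i,t}\|^2 .
\]
The ESOM-$0$ update at node $i$ is one Newton step on $\varphi_{i,t}$ from $\bbx_{i,t}$. We check it with a relative error test in the spirit of \cite{solodov},
\begin{equation}\label{test}
\|\nabla\varphi_{i,t}(\tbx)\|^2\le\tfrac25\,\eps m\,\|\tbx-\bbx_{i,t}\|^2 .
\end{equation}
In \emph{safeguarded ESOM}, node $i$ does the following at iteration $t$.
\begin{enumerate}
\item Compute the ESOM-$0$ point. If it satisfies \eqref{test}, take it as $\bbx_{i,t+1}$.
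\item Otherwise run gradient descent on $\varphi_{i,t}$ from $\bbx_{i,t}$, with stepsize $1/(M+\eps+2\alpha(1-w_{ii}))$. Take as $\bbx_{i,t+1}$ the first iterate that satisfies \eqref{test}.
\item Send $\bbx_{i,t+1}$ to the neighbors and perform the update \eqref{dual}.
\end{enumerate}

\begin{thm}\label{thm:safe}
Let $\eps=m\sqrt{2\kappa\chi}$ and $\alpha=\eps/(2\Lambda)$. From every starting point, safeguarded ESOM satisfies \eqref{rate} with $\tau=\eps$ and
\[
\delta=\frac{1}{80\sqrt{2\kappa\chi}} .
\]
Each iteration uses one round of communication, and Step 2 ends after $O\big((1+\sqrt{\kappa/\chi})\log(2\kappa\chi)\big)$ gradient steps. If $\nabla^2f$ is continuous at $\bbx^*$, then Step 2 is executed only finitely many times, after which the method is ESOM-$0$.
\end{thm}
\begin{IEEEproof}See Appendix \ref{app:safe}.\end{IEEEproof}

The benchmark $\sqrt{\kappa\chi}$ is thus reached for all $\kappa$ and $\chi$ under Assumption \ref{ass} alone, with no momentum, restarts, or inner consensus loop. The proof of the rate uses only \eqref{test}. It therefore also covers exact minimization of $\varphi_{i,t}$, which is DADMM with a proximal term.

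\section{Convergence Rates Comparison}\label{sec:comparison}

Two related methods combine \eqref{dual} with a simpler primal update. EXTRA uses $\bbx_{t+1}=\bbx_t-\bbg_t/\eps$, and Newton tracking uses $\bbx_{t+1}=\bbx_t-(\nabla^2f(\bbx_t)+\eps\bbI)^{-1}\bbg_t$. For $\alpha=\eps/(2\Lambda)$ and $\bbq_0=\alpha\bbL\bbx_0$, the former is the algorithm of \cite{extra} with stepsize $1/\eps$ and mixing matrices $\bbI-\bbL/\Lambda$ and $\bbI-\bbL/(2\Lambda)$.

\begin{corollary}\label{cor:extra}
Let $\alpha=\eps/(2\Lambda)$ and $\tau=\eps/2$. With $\eps=\max\{5M,2m\sqrt{\kappa\chi}\}$, EXTRA satisfies \eqref{rate} with $\delta\ge1/(200\max\{\kappa,\sqrt{\kappa\chi}\})$. With $\eps=80mN_0$, Newton tracking satisfies \eqref{rate} with $\delta=1/(3200N_0)$.
\end{corollary}
\begin{IEEEproof}
Both methods satisfy \eqref{perturbed} with $\bbP=\eps\bbI-\alpha\bbL$, and $\tau\bbI\preceq\bbP\preceq2\tau\bbI$. For EXTRA, $\bbe_t=-\bbs_t$, and cocoercivity gives $\|\bbe_t\|^2\le M\langle\bbs_t,\bbd_t\rangle\le\frac25\tau\langle\bbs_t,\bbd_t\rangle$. Moreover $m/\tau=\min\{2/(5\kappa),1/\sqrt{\kappa\chi}\}$ and $\alpha\lambda/M\ge1/\sqrt{\kappa\chi}$. For Newton tracking, $\bbe_t=\nabla^2f(\bbx_t)\bbd_t-\bbs_t$ has norm at most $M\|\bbd_t\|$. Since $\tau=40mN_0$ and $\alpha\lambda=\tau/\chi$, the computation in Appendix \ref{app:global} verifies \eqref{sufficient} and gives $\delta$.
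\end{IEEEproof}

To compare with \cite[Theorem 2]{esom}, take $K=0$. That theorem requires $\eps>\Gamma_t^2/(2m)$, and its constant satisfies $\delta_t'\le\min\{2\alpha\lambda/M,\,2m/\eps,\,\alpha\lambda/\eps\}$. Its error coefficient obeys $\Gamma_t\ge\alpha\Lambda$ always, and $\Gamma_t\ge2M+\alpha\Lambda$ when the steps are long. The first inequality forces $\delta'_t\le2/(\sqrt\kappa\,\chi)$. The second forces $\delta_t'\le\min\{1/\kappa^2,1/(4\kappa\chi)\}$. Table \ref{table} collects these and the other earlier bounds.

\begin{table}[h]
\centering
\caption{Complexity in rounds of communication. Note that $N_0\le\kappa\sqrt\chi$. The earlier entries for DQM and Newton tracking are taken from \cite[Table I]{liu}.}\label{table}
\begin{tabular}{l|l|l}
Method & Earlier bound & This paper\\ \hline
ESOM-$0$, global & $\kappa^2+\kappa\chi$ \cite{esom} & $N_0$, sharp\\
ESOM-$0$, local & $\sqrt\kappa\,\chi$ \cite{esom} & $\sqrt{\kappa\chi}$, sharp\\
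DQM, local & $\kappa\chi+\chi^2$ \cite{dqm} & $\sqrt{\kappa\chi}$, sharp\\
Newton tracking & $\kappa^2+\kappa\sqrt\chi+\chi^{3/2}/\kappa$ \cite{nt} & $N_0$, global\\
EXTRA, global & $\kappa+\chi$ \cite{lilin} & $\kappa+\sqrt{\kappa\chi}$\\
Safeguarded ESOM, global & -- & $\sqrt{\kappa\chi}$
\end{tabular}
\end{table}

The table also shows when curvature helps. On identical quadratics started in consensus, EXTRA is gradient descent, so it cannot avoid the term $\kappa$. ESOM-$0$ avoids this term locally, and is faster there when $\kappa\gg\chi$. Globally, however, $N_0\ge\max\{\kappa,\sqrt{\kappa\chi}\}$. Without a safeguard, the worst case of ESOM-$0$ is never of lower order than that of EXTRA.

\section{Conclusions}\label{sec:conclusions}

We determined the order of the global and the local complexity of ESOM-$K$ for all values of $\kappa$, $\chi$, and $K$. The two differ because parameters that are best near the solution can produce periodic orbits away from it. A local acceptance test removes these orbits and yields the communication complexity $\sqrt{\kappa\chi}$, at the price of additional local gradient steps. Our lower bounds concern constant parameters and the worst case over networks with a given $\chi$. We did not optimize the absolute constants.

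\appendices

\section{Proof of Lemma \ref{lem:R}}\label{app:R}

Let $\bbQ:=\bbB^{1/2}\bbD^{-1/2}$, $\bbX:=\bbQ^T\bbQ$, and $\bbY:=\bbQ\bbQ^T=\bbB^{1/2}\bbD^{-1}\bbB^{1/2}$. Since $\bbD-\bbB\succ\bbzero$, the spectra of $\bbX$ and $\bbY$ lie in $[0,1)$. We have $\tbH=\bbD^{1/2}S(\bbX)^{-1}\bbD^{1/2}$ and $\bbH=\bbD^{1/2}(\bbI-\bbX)\bbD^{1/2}$. The identity $1/S(y)-(1-y)=y^{K+1}/S(y)$ then gives
\begin{equation}\label{Rformula}
\bbR=\bbD^{1/2}\bbX^{K+1}S(\bbX)^{-1}\bbD^{1/2}=\bbB^{1/2}\,\bbY^KS(\bbY)^{-1}\,\bbB^{1/2}.
\end{equation}
For $y\in[0,1]$ and $0\le a\le K$ we have $S(y)\ge(a+1)y^a$, so
\begin{equation}\label{Sbound}
\bbzero\preceq\bbY^aS(\bbY)^{-1}\preceq\bbI/(a+1).
\end{equation}
The case $a=K$ proves the first claim.

For the second claim, move along the segment from $\bbG$ to $\bbG'$ with velocity $\bbE:=\bbG'-\bbG$, and denote derivatives by a dot. Let $\eta:=\|\bbE\|/(m+\eps)$. On the whole segment $\pm\bbE\preceq\eta\bbH=\eta(\bbD-\bbB)$. Since $\dot\bbY=-\bbB^{1/2}\bbD^{-1}\bbE\bbD^{-1}\bbB^{1/2}$, it follows that $\pm\dot\bbY\preceq\eta\bbN$ with $\bbN:=\bbY-\bbY^2$. Hence $|\bbu^T\dot\bbY\bbv|\le\eta\|\bbu\|_\bbN\|\bbv\|_\bbN$ for all $\bbu,\bbv$. For unit vectors $\bbu,\bbv$ and $j\ge1$, the Cauchy--Schwarz inequality yields
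\[
\big|\bbu^T(\bbY^j)\dot{}\;\bbv\big|
\le\eta\sum_{a+b=j-1}\|\bbY^a\bbu\|_\bbN\|\bbY^b\bbv\|_\bbN
\le\eta\,\Big\|\sum_{a\ge0}\bbY^{2a}\bbN\Big\|
=\eta\,\|\bbY(\bbI+\bbY)^{-1}\|\le\frac\eta2 .
\]
So each power of $\bbY$ has a derivative of norm at most $\eta/2$, and $S(\bbY)$ has a derivative of norm at most $K\eta/2$. Write $\bbY^KS(\bbY)^{-1}=\bbY^aS(\bbY)^{-1}\bbY^b$ with $a=\lfloor K/2\rfloor$ and $b=\lceil K/2\rceil$. By the product rule and \eqref{Sbound}, the derivative of this matrix has norm at most
\[
\frac\eta2\Big[\frac1{b+1}+\frac1{a+1}+\frac{K}{(a+1)(b+1)}\Big]
=\frac{\eta(K+1)}{(a+1)(b+1)}\le\frac{4\eta}{K+1}.
\]
Integrate over the segment and use \eqref{Rformula} together with $\|\bbB\|\le2\alpha\Lambda$.

\section{Proof of Theorem \ref{thm:pmm}}\label{app:pmm}

\emph{Normalization.} Replace $\bbx$, $\bbq$, $\bbe$ by $\bbP^{1/2}\bbx$, $\bbP^{-1/2}\bbq$, $\bbP^{-1/2}\bbe$, and keep the same symbols. Let $F(\bbx):=f(\bbP^{-1/2}\bbx)$ and $\bbA:=\alpha\bbP^{-1/2}\bbL\bbP^{-1/2}$. The recursion becomes
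\begin{equation}\label{normalized}
\bbd_t+\nabla F(\bbx_{t+1})+\bbq_{t+1}+\bbe_t=\bbzero,\qquad\bbq_{t+1}=\bbq_t+\bbA\bbx_{t+1},
\end{equation}
with $\bbA\bbx^*=\bbzero$ and $\bbq_t,\bbq^*\in\range(\bbA)$. The function $F$ is $\mu$-strongly convex with an $\ell$-Lipschitz gradient, and the positive eigenvalues of $\bbA$ are at least $\sigma$, where
\[
\mu:=\frac m{2\tau},\qquad\ell:=\frac M\tau,\qquad\sigma:=\frac{\alpha\lambda}{2\tau}.
\]
The last statement holds because these are the positive eigenvalues of $\alpha\bbL^{1/2}\bbP^{-1}\bbL^{1/2}$. In this notation $\theta=\min\{1,\mu+\sigma,\sigma/\ell\}$ and $\delta=\min\{\theta,\mu\}/40$. Put $\gamma:=\theta/8$.

We drop the index $t$, mark step $t+1$ by a plus sign, and let $\bbs:=\nabla F(\bbx_+)-\nabla F(\bbx)$. The number $J:=\langle\bbs,\bbd\rangle$ is not affected by the normalization. By \cite[Section 2.1]{nesterov}, $J\ge\mu\|\bbd\|^2$ and $\|\bbs\|^2\le\ell J$. Condition \eqref{errorcond} implies
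\begin{equation}\label{enorm}
\tfrac52\|\bbe\|^2\le J+\tfrac\gamma2\|\bbd\|^2 .
\end{equation}

\emph{The Lyapunov function.} Let $\bbPi$ be the orthogonal projector onto $\range(\bbA)$, so that $\sigma\|\bbPi\bbu\|^2\le\|\bbu\|_\bbA^2$ for all $\bbu$. With $\bby:=\bbx-\bbx^*$ and $\bbw:=-\nabla F(\bbx)-\bbq$, define
\[
\cE:=\|\bbw\|^2+\|\bby\|_\bbA^2,\qquad
\cC:=\langle\bbw,\bbPi\bby\rangle,\qquad
\cB:=F(\bbx)-F(\bbx^*)+\langle\bbq,\bby\rangle,
\]
and $V:=\cE+\gamma(2\cC+\cB)$. From \eqref{normalized},
\[
\bbw_+=\bbd+\bbe,\qquad\bbv:=\bbw_+-\bbw=-\bbs-\bbA\bby_+ .
\]

\emph{Decrease of $V$.} We have $\|\bbw_+\|^2-\|\bbw\|^2=2\langle\bbd+\bbe,\bbv\rangle-\|\bbv\|^2$ and $\|\bby_+\|_\bbA^2-\|\bby\|_\bbA^2=2\langle\bbA\bby_+,\bbd\rangle-\|\bbd\|_\bbA^2$. Adding them gives
\begin{equation}\label{dE}
\cE_+-\cE=-2J-\|\bbd\|_\bbA^2+2\langle\bbe,\bbv\rangle-\|\bbv\|^2
\le-2J-\|\bbd\|_\bbA^2-\tfrac12\|\bbv\|^2+2\|\bbe\|^2 .
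\end{equation}
For the cross term, use $\bbw=\bbd+\bbe-\bbv$ and $|\langle\bbs,\bbPi\bby_+\rangle|\le\frac14\|\bby_+\|_\bbA^2+\frac\ell\sigma J$ to get
\begin{align}
\cC_+-\cC&=\langle\bbv,\bbPi\bby_+\rangle+\langle\bbw,\bbPi\bbd\rangle
=-\|\bby_+\|_\bbA^2-\langle\bbs,\bbPi\bby_+\rangle+\langle\bbd+\bbe-\bbv,\bbPi\bbd\rangle\nonumber\\
&\le-\tfrac34\|\bby_+\|_\bbA^2+\tfrac\ell\sigma J+2\|\bbPi\bbd\|^2+\tfrac12\|\bbe\|^2+\tfrac12\|\bbv\|^2 .\label{dC}
\end{align}
For the Lagrangian, convexity gives $F(\bbx_+)-F(\bbx)\le\langle\nabla F(\bbx_+),\bbd\rangle$. Since $\bbe=\bbw_+-\bbd$, we obtain
\begin{align}
\cB_+-\cB&\le-\langle\bbw_+,\bbd\rangle+\langle\bbA\bby_+,\bby_+-\bbd\rangle\nonumber\\
&\le-\tfrac12\|\bbw_+\|^2-\tfrac12\|\bbd\|^2+\tfrac12\|\bbe\|^2+\tfrac54\|\bby_+\|_\bbA^2+\|\bbd\|_\bbA^2 .\label{dB}
\end{align}
The definition of $\gamma$ ensures that $\gamma\le\frac18$, that $2\gamma\ell/\sigma\le\frac14$, and that
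\[
4\gamma\|\bbPi\bbd\|^2\le\tfrac12(\mu+\sigma)\|\bbPi\bbd\|^2\le\tfrac12\big(J+\|\bbd\|_\bbA^2\big).
\]
Add \eqref{dE}, $2\gamma$ times \eqref{dC}, and $\gamma$ times \eqref{dB}. The coefficients of $\|\bbd\|_\bbA^2$ and $\|\bbv\|^2$ are then negative. Dropping these terms and applying \eqref{enorm} leaves
\begin{equation}\label{dV}
V_+-V\le-\tfrac54J+\tfrac52\|\bbe\|^2-\tfrac\gamma2\|\bbd\|^2-\tfrac\gamma2\|\bbw_+\|^2-\tfrac\gamma4\|\bby_+\|_\bbA^2
\le-\tfrac\gamma4\,\cE_+ .
\end{equation}

\emph{Bounds on $V$.} We have $\theta^2\le\theta\mu+\theta\sigma\le\sigma\mu/\ell+\sigma\le2\sigma$ and $|\cC|\le\cE/(2\sqrt\sigma)$. Therefore $\gamma|\cC|\le0.09\,\cE$. Strong convexity gives $\cB\le-\langle\bbw,\bby\rangle-\frac\mu2\|\bby\|^2\le\|\bbw\|^2/(2\mu)$. Since $4.72/\gamma+2/\mu\le1/\delta$, we get
\begin{equation}\label{Vupper}
V\le\Big(1.18+\frac\gamma{2\mu}\Big)\cE\le\frac{\gamma}{4\delta}\,\cE .
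\end{equation}
For a lower bound let $\cD:=F(\bbx)-F(\bbx^*)-\langle\nabla F(\bbx^*),\bby\rangle$ and $\bbu:=\nabla F(\bbx)-\nabla F(\bbx^*)$. Then $\cD\ge\frac\mu2\|\bby\|^2$ and $\|\bbu\|^2\le2\ell\cD$ \cite[Section 2.1]{nesterov}. The vector $\bbq-\bbq^*=-\bbw-\bbu$ lies in $\range(\bbA)$, so
\[
\cB=\cD+\langle\bbq-\bbq^*,\bbPi\bby\rangle=\cD-\cC-\langle\bbu,\bbPi\bby\rangle\ge\tfrac12\cD-\cC-\tfrac\ell\sigma\cE .
\]
Consequently
\begin{equation}\label{Vlower}
V\ge\big(1-0.09-\tfrac18\big)\cE+\tfrac\gamma2\cD\ge\tfrac34\cE+\tfrac{\gamma\mu}4\|\bby\|^2 .
\end{equation}

\emph{Conclusion.} By \eqref{dV} and \eqref{Vupper}, $(1+\delta)V_{t+1}\le V_t$. By \eqref{Vupper} and \eqref{Vlower}, $\|\bby_t\|^2\le(1+\delta)^{-t}\cE_0/(\mu\delta)$ and $\bbw_t\to\bbzero$. Undoing the normalization gives \eqref{rate} and $\bbq_t\to\bbq^*$.

Finally, assume \eqref{sufficient}. Since $\langle\bbs_t,\bbd_t\rangle\ge m\|\bbd_t\|^2$ in the original variables, it suffices to show that $\frac25\tau m+\theta\tau^2/40\ge9M^2$. As $\tau\ge M$, we have $\theta\ge\min\{1,\alpha\lambda/(2\tau)\}$. If $\alpha\lambda\ge2\tau$, the left side is at least $\tau^2/40\ge10M^2$. Otherwise it is at least $\tau(32m+\alpha\lambda)/80\ge9M^2$.

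\section{Proof of Theorem \ref{thm:global}}\label{app:global}

Let $\bar\bbG:=\frac{m+M}2\bbI$. By \eqref{implicit}, relation \eqref{perturbed} holds with
\[
\bbP=\eps\bbI+\bbR(\bar\bbG),\qquad
\bbe_t=\big(\nabla^2f(\bbx_t)\bbd_t-\bbs_t\big)+\big(\bbR(\nabla^2f(\bbx_t))-\bbR(\bar\bbG)\big)\bbd_t .
\]
Lemma \ref{lem:R} and the first condition in \eqref{params} give $\eps\bbI\preceq\bbP\preceq2\eps\bbI$. We have $\|\nabla^2f-\bar\bbG\|\le M/2$ everywhere. Hence $\nabla^2f(\bbx_t)\bbd_t$ and $\bbs_t$ are both within $M\|\bbd_t\|/2$ of $\bar\bbG\bbd_t$, and the first part of $\bbe_t$ has norm at most $M\|\bbd_t\|$. By Lemma \ref{lem:R}, the second part has norm at most $2M\|\bbd_t\|$. So \eqref{sufficient} holds with $\tau=\eps$, and Theorem \ref{thm:pmm} applies.

Now let $\eps=40mN_K$ and $\alpha=(K+1)\eps/(2\Lambda)$, so that $\alpha\lambda\ge\eps/(2\chi_K)$. Since $N_K\ge\kappa$, we have $\eps\ge40M$. If $N_K\ge\kappa^2$, then $32\eps m\ge1280M^2$. Otherwise $N_K\ge\kappa\sqrt{\chi_K}$, and $\eps\alpha\lambda\ge800M^2$. Thus \eqref{params} holds. Lastly, $N_K^2\ge\kappa\chi_K$ gives $\alpha\lambda/M\ge20/N_K$, so the minimum that defines $\delta$ equals $m/\eps=1/(40N_K)$.

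\section{Proof of Theorem \ref{thm:local}}\label{app:local}

Let $\bbG:=\nabla^2f(\bbx^*)$ and $\bbP:=\eps\bbI+\bbR(\bbG)$. By Lemma \ref{lem:R}, $\bbzero\preceq\bbP\preceq\varpi\bbI$ with $\varpi:=\eps+2\alpha\Lambda/(K+1)$. View \eqref{primal}--\eqref{dual} as a map on $\reals^{np}\times\range(\bbL)$. At the optimal pair, $\bbg_t$ vanishes and is differentiable, and the matrix that multiplies it is continuous. Hence the map is differentiable there. Its derivative $(\bby,\bbr)\mapsto(\bby_+,\bbr_+)$ is determined by
\[
\bbP(\bby_+-\bby)+\bbG\bby_++\bbr_+=\bbzero,\qquad\bbr_+=\bbr+\alpha\bbL\bby_+ .
\]
By Ostrowski's theorem \cite[10.1.3--10.1.4]{ortega}, a fixed point at which the derivative has spectral radius $\varrho<1$ attracts all nearby points, with root convergence factor at most $\varrho$. For quadratics the map is affine, so this holds globally. It remains to bound the eigenvalues.

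Let $z\ne0$ be an eigenvalue with eigenvector $(\bby,\bbr)$, and put $\zeta:=1-1/z$. Then
\begin{equation}\label{eig}
\zeta\bbP\bby+\bbG\bby+\bbr=\bbzero,\qquad\zeta\bbr=\alpha\bbL\bby,
\end{equation}
and in particular $\bby\ne\bbzero$. If $\zeta=0$, then $\bby$ is in the null space of $\bbL$ and is orthogonal to $\bbr$. This gives $\bar\bby^T\bbG\bby=0$, which is impossible. So $\zeta\neq0$ and
\[
(\zeta^2\bbP+\zeta\bbG+\alpha\bbL)\bby=\bbzero .
\]
Multiplying by $\bar\bby^T$ gives a quadratic equation for $\zeta$ with nonnegative coefficients and a positive linear coefficient. If $\zeta$ is not real, then $\operatorname{Re}\zeta=-\bar\bby^T\bbG\bby/(2\bar\bby^T\bbP\bby)\le-m/(2\varpi)$. If $\zeta$ is real, it is negative. In that case either $|\zeta|\ge m/\varpi$, or $\bbzero\prec\bbG+\zeta\bbP\preceq M\bbI$. Under the second alternative, $|\zeta|$ is a positive eigenvalue of $\alpha(\bbG+\zeta\bbP)^{-1}\bbL$, and hence of $\alpha\bbL^{1/2}(\bbG+\zeta\bbP)^{-1}\bbL^{1/2}$, so $|\zeta|\ge\alpha\lambda/M$. In all cases $\operatorname{Re}\zeta\le-\delta_{\rm loc}$, and therefore $|z|=1/|1-\zeta|\le1/(1+\delta_{\rm loc})$.

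\section{Proof of Proposition \ref{prop:orbit} and Remark \ref{rem:zero}}\label{app:orbit}

We need smooth functions with prescribed Hessians at finitely many points.

\begin{lemma}\label{lem:bump}
Let $m'\in(m,M)$, let $a_1,\dots,a_k\in\reals^p$ be distinct, and let $h_1,\dots,h_k$ be symmetric matrices with spectra in $(m,M)$. There is a $C^\infty$ function $\psi$ with $m\bbI\preceq\nabla^2\psi\preceq M\bbI$, $\nabla\psi(a_j)=m'a_j$, and $\nabla^2\psi(a_j)=h_j$, which equals $m'\|a\|^2/2$ outside arbitrarily small neighborhoods of the $a_j$.
\end{lemma}
\begin{IEEEproof}
Take a smooth function $c:\reals\to[0,1]$ that equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. Let
\[
\psi(a):=\frac{m'}2\|a\|^2+\frac12\sum_j(a-a_j)^T(h_j-m'\bbI)(a-a_j)\;c\Big(\frac{\log\|a-a_j\|}{N}\Big).
\]
For large $N$ the summands have disjoint supports, of radius at most $e^{-N}$. The gradient and the Hessian of the $j$th cutoff are $O(N^{-1}\|a-a_j\|^{-1})$ and $O(N^{-1}\|a-a_j\|^{-2})$. So on the $j$th support, $\nabla^2\psi$ is within $O(1/N)$ of a convex combination of $m'\bbI$ and $h_j$. Take $N$ large.
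\end{IEEEproof}

\emph{Reduction to one mode.} The eigenvalues of $\bbI-\bbW$ are $\sin^2(\pi j/n)$ for $0\le j\le n/2$. Consecutive positive ones differ by a factor of at most $4$. Fix an eigenvalue $\nu$ and a real eigenvector $u$ without zero entries, such as $u_i=\cos(2\pi ij/n+\vartheta)$ for generic $\vartheta$. Let $\beta:=\alpha\nu$ and $b:=\alpha-\beta$. On the cycle, $2\bbDelta=\bbI$. If all nodes have the same Hessian $h$, then $\tbH$ maps $u\otimes a$ to $u\otimes\Phi_\nu(h)a$, where by \eqref{Rformula}
\begin{equation}\label{Phi}
\Phi_\nu(h)=\frac{h+\eps+\alpha}{S\big(b/(h+\eps+\alpha)\big)}=h+\eps+\beta+\frac{b}{S\big((h+\eps+\alpha)/b\big)} .
\end{equation}
The last term is read as $0$ if $b=0$. It always lies in $[0,\alpha/(K+1)]$.

We claim that $\Phi_\nu'\ge1/2$ on $[m,M]$. By \eqref{Phi} it suffices to show that $2S'(y)\le S(y)^2$ for $y\ge1$. Now $S(y)^2$ is the sum of $y^{j+k}$ over $0\le j,k\le K$, and $S'(y)$ is the part of this sum with $j+k\le K-1$. The map $(j,k)\mapsto(K-j,K-k)$ sends that part to a disjoint part with terms at least as large. This proves the claim.

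Given $\psi$ on $\reals^2$, let $f_i(\tbx):=u_i^2\psi(\tbx/u_i)$. Then $\nabla f_i(u_ia)=u_i\nabla\psi(a)$ and $\nabla^2f_i(u_ia)=\nabla^2\psi(a)$. Suppose that $\nabla\psi(a_t)=m'a_t$ and $\nabla^2\psi(a_t)=h_t$. Then $\bbx_t=u\otimes a_t$, $\bbq_t=u\otimes r_t$ is a trajectory of ESOM-$K$ provided that
\begin{equation}\label{reduced}
\Phi_\nu(h_t)(a_{t+1}-a_t)=-(m'+\beta)a_t-r_t,\qquad r_{t+1}=r_t+\beta a_{t+1}.
\end{equation}

\emph{Rotating solutions.} Identify $\reals^2$ with $\mathbb C$. For $z\neq0,1$ try $a_t=z^t$ and $r_t=\beta z^{t+1}/(z-1)$. The second equation in \eqref{reduced} holds. The first says that $\Phi_\nu(h_t)$ maps $d_t:=a_{t+1}-a_t$ to $\xi d_t$, where
\[
\xi=\xi(z):=-\frac{m'+\beta}{z-1}-\frac{\beta z}{(z-1)^2}.
\]
Let $\Omega\subset\mathbb C$ be the open disc whose diameter is the interval $(\Phi_\nu(m),\Phi_\nu(M))$, and let $C$ be its center. Its radius is at least $(M-m)/4$. The real-linear map
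\[
T_t:\ v\mapsto Cv+(\xi-C)\,(d_t/\bar d_t)\,\bar v
\]
is symmetric, has eigenvalues $C\pm|\xi-C|$, and sends $d_t$ to $\xi d_t$. So if $\xi\in\Omega$, then $h_t:=\Phi_\nu^{-1}(T_t)$ has spectrum in $(m,M)$ and \eqref{reduced} holds.

If in addition $z$ is a root of unity and $m'\in(m,M)$, then $h_t$ depends only on the point $a_t$, which takes finitely many values. Lemma \ref{lem:bump} provides $\psi$, and its Hessian is Lipschitz continuous because it is smooth and constant outside a compact set. The blocks of $\bbq_0=u\otimes r_0$ sum to zero, since either $u$ is orthogonal to the all-one vector or $r_0=0$. Adding $\langle\bbq_{i,0},\tbx\rangle$ to $f_i$ and starting from the dual variable $\bbzero$ changes neither \eqref{problem} nor the primal iterates. It thus remains to find $\nu$, $m'\in(m,M)$, and a root of unity $z\ne1$ with $\xi(z)\in\Omega$. For $z=e^{\mathrm i\omega}$,
\begin{equation}\label{xi}
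\xi=\frac{m'+\beta}2\Big(1+\mathrm i\cot\frac\omega2\Big)+\frac\beta4\Big(1+\cot^2\frac\omega2\Big).
\end{equation}

\emph{Case (i).} Take $\nu=0$ and $z=-1$, so that $\xi=m'/2$. We have $m\le\Phi_0(m)\le U<M/2$ and $\Phi_0(M)\ge M$. Any $m'\in(2\Phi_0(m),M)$ works.

\emph{Case (ii).} Here $m+\alpha\lambda\le M/1000$. Take $m'=2m$, and let $\nu$ be the smallest eigenvalue with $\alpha\nu\ge m$, which exists because $\alpha\ge m$. Then
\[
m\le\beta\le4(m+\alpha\lambda)\le M/250,\qquad m+\beta\le C\le M+U+\beta\le1.004\,(M+U).
\]
By \eqref{xi}, the real part of $\xi$ equals $m+3\beta/4<C$ at $\omega=\pi$ and tends to infinity as $\omega\downarrow0$. Choose $\omega\in(0,\pi)$ for which it equals $C$. Then $\cot^2(\omega/2)\le4C/\beta$, and since $m'+\beta\le3\beta$,
\[
|\xi-C|=\operatorname{Im}\xi\le3\sqrt{\beta C}\le3\sqrt{0.004016}\;M<0.2\,M<\frac{M-m}4 .
\]
So $\xi\in\Omega$. As $\Omega$ is open, we may move $z$ slightly to a root of unity. This proves Proposition \ref{prop:orbit}.

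\emph{Proof of Remark \ref{rem:zero}.} In case (i) the nodes agree along the orbit, and a translation moves $\bbx_0$ to $\bbzero$. In case (ii) move $z$ slightly outside the unit circle, keeping $\xi(z)\in\Omega$. This yields matrices $h_t$ for which the linear system \eqref{reduced} has a solution with $a_t$ unbounded. Solutions are parametrized linearly by $(a_0,a_1)$. Hence there is also an unbounded solution with $a_0=0$ or with $a_1=0$. After a shift of time we may assume $a_0=0$.

To keep the visited points distinct, add a third coordinate $k_t:=(1-m'/\Phi_0(m'))^t-1$, which decreases strictly from $0$ and stays above $-1$. Fix a horizon $t_0$. Apply Lemma \ref{lem:bump} in $\reals^3$ to the points $(u_ia_t,k_t)$, $t\le t_0$, with the Hessians $\diag(h_t,m')$. Call the result $\psi_i$, and let $f_i(\tbx):=\psi_i(\tbx)+\langle(u_ir_0,m'),\tbx\rangle$. From $\bbx_0=\bbq_0=\bbzero$, ESOM-$K$ generates $\bbx_{i,t}=(u_ia_t,k_t)$ for $t\le t_0$. If the neighborhoods in Lemma \ref{lem:bump} are small, then $\tbx^*=(0,0,-1)$. Neither $\tbx^*$ nor $\nabla f(\bbzero)$ depends on $t_0$, while $a_{t_0}$ is unbounded. The claim follows.

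\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We exhibit two slow eigenvalues. On consensus vectors in the first coordinate, with $\bbq=\bbzero$, the recursion multiplies by $1-m/\Phi_0(m)$. The two expressions in \eqref{Phi} give $\Phi_0(m)\ge\alpha/(K+1)$ and $\Phi_0(m)\ge m+\eps$, and hence $\Phi_0(m)\ge U/2$. Therefore
\begin{equation}\label{slow1}
1-\varrho\le\min\{(K+1)m/\alpha,\ 2m/U\}.
\end{equation}
Next let $\bby$ be an eigenvector of $\bbL$ for $\lambda$ that is supported on the second coordinates. The matrix $\bbP$ of Appendix \ref{app:local} acts on $\bby$ as a scalar $P\ge0$. The number
\[
\zeta:=-\frac{2\alpha\lambda}{M+\sqrt{M^2-4P\alpha\lambda}}
\]
solves $P\zeta^2+M\zeta+\alpha\lambda=0$. It has negative real part and modulus at most $2\alpha\lambda/M$, whether the square root is real or imaginary. With $\bbr=\alpha\lambda\bby/\zeta$ the equations \eqref{eig} hold, so $1/(1-\zeta)$ is an eigenvalue. Its modulus is at least $1-|\zeta|$, and thus
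\begin{equation}\label{slow2}
1-\varrho\le2\alpha\lambda/M .
\end{equation}
Taking the geometric mean of \eqref{slow2} and the first bound in \eqref{slow1}, with $\lambda=1/\chi$, proves (a).

For (b), suppose that there is no periodic orbit. Let $N':=\min\{\kappa^2,\kappa\sqrt{\chi_K}\}$, so that $\kappa\le N'\le\kappa\chi$. If $N_K>N'$, then $\chi_K>1$ and $N_K=\sqrt{\kappa\chi/(K+1)}$, and (a) suffices. So we need only show that $1-\varrho\le12000/N'$.

If $\alpha<m$, then \eqref{slow2} gives $1-\varrho\le2/(\kappa\chi)\le2/N'$. If $\alpha\ge m$, Proposition \ref{prop:orbit} gives $U\ge M/2$ and
\[
3U(m+\alpha\lambda)\ge(M+U)(m+\alpha\lambda)>M^2/1000 .
\]
Hence $Um>M^2/6000$ or $U\alpha\lambda>M^2/6000$. In the first case $U/m>\kappa^2/6000$. In the second, $\alpha\lambda\le(K+1)U/\chi$ together with $U\ge M/2$ gives $U\ge M\sqrt{\chi_K/6000}$. In both cases $U/m\ge N'/6000$, and \eqref{slow1} completes the proof.

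\section{Proof of Theorem \ref{thm:safe}}\label{app:safe}

\emph{Step 2 terminates.} The Hessian of $\varphi_{i,t}$ lies between $(m+c_i)\bbI$ and $(M+c_i)\bbI$, where $c_i:=\eps+2\alpha(1-w_{ii})\in[\eps,2\eps]$. Let $R$ be the distance from $\bbx_{i,t}$ to the minimizer of $\varphi_{i,t}$. After $k$ gradient steps the distance is at most $\eta_kR$, where $\eta_k:=(1+\eps/M)^{-k}$. The gradient then has norm at most $(M+2\eps)\eta_kR$, and the distance from $\bbx_{i,t}$ is at least $(1-\eta_k)R$. So \eqref{test} holds once $\eta_k\le1/2$ and $2(M+2\eps)\eta_k\le\sqrt{2\eps m/5}$. Since $M/\eps=\sqrt{\kappa/(2\chi)}$, the stated number of steps suffices.

\emph{Rate.} By \eqref{dual}, the vector obtained by stacking the $\nabla\varphi_{i,t}(\bbx_{i,t+1})$ equals
\[
\nabla f(\bbx_{t+1})+\bbq_t+\alpha\bbL\bbx_t+(\eps\bbI+2\alpha\bbDelta)\bbd_t
=\nabla f(\bbx_{t+1})+\bbq_{t+1}+(\eps\bbI+\bbB)\bbd_t .
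\]
Call this vector $-\bbe_t$. Then \eqref{perturbed} holds with $\bbP=\eps\bbI+\bbB$, and $\eps\bbI\preceq\bbP\preceq2\eps\bbI$. Summing \eqref{test} over the nodes gives $\|\bbe_t\|^2\le\frac25\eps m\|\bbd_t\|^2\le\frac25\eps\langle\bbs_t,\bbd_t\rangle$. So Theorem \ref{thm:pmm} applies with $\tau=\eps$, and $m/\eps=\alpha\lambda/M=1/\sqrt{2\kappa\chi}$.

\emph{The Newton step is eventually accepted.} Theorem \ref{thm:pmm} gives $\bbg_t\to\bbzero$, so the ESOM-$0$ step $\bbd$ at node $i$ tends to zero. At the ESOM-$0$ point,
\[
\nabla\varphi_{i,t}(\bbx_{i,t}+\bbd)=\nabla f_i(\bbx_{i,t}+\bbd)-\nabla f_i(\bbx_{i,t})-\nabla^2f_i(\bbx_{i,t})\bbd .
\]
This is $o(\|\bbd\|)$ by the mean value inequality and the continuity of $\nabla^2f_i$ at $\tbx^*$. Hence the ESOM-$0$ point satisfies \eqref{test} for all large $t$.

\end{document}
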